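\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{On Hardy inequalities for the energy of block-radial saddle solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $W$ be an even double-well potential and let $r_1,r_2$ be the radii of the two blocks of $\R^m\times\R^m$, $m\ge4$. We show that $\Delta u=W'(u)$ has a saddle-shaped solution $u(r_1,r_2)$ such that
$$
\int_{\R^{2m}}\frac{(v-u)^2}{r_1r_2}\,dx\le C\int_{\R^{2m}}\Big(\frac{|\nabla v|^2}{2}+W(v)-\frac{|\nabla u|^2}{2}-W(u)\Big)dx
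$$
for every compactly supported perturbation $v$ of $u$, of any size and with no symmetry. We also find the optimal weight at infinity. This is a quantitative form of the global minimality of the saddle solution, which Lee and Sarnataro recently proved for the Allen--Cahn equation. The second variation satisfies the corresponding Hardy inequality with the best constant $((2m-5)^2-8)/8$, whatever the potential is.
\end{abstract}

\section{Introduction}

\subsection{Subject of the paper}

Let $N=2m$, and for $x=(x',x'')\in\R^m\times\R^m$ put $r_1=|x'|$, $r_2=|x''|$. Skrzypczak and Tintarev \cite{ST}, motivated by variational problems with block-radial symmetry, proved inequalities of Hardy and Caffarelli--Kohn--Nirenberg (CKN) type in which $|x|$ is replaced by a geometric mean $r_\gamma$ of the radii of the blocks. For two equal blocks $r_\gamma=\sqrt{r_1r_2}$, and their Hardy inequality reads
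\begin{equation}\label{ST}
\int_{\R^N}\frac{\xi^2}{r_1r_2}\,dx\le C\int_{\R^N}|\nabla\xi|^2dx .
\end{equation}
In this paper we replace the right hand side by the excess of a non-convex energy over its value at a block-radial critical point. The critical point is the saddle-shaped solution of $\Delta u=W'(u)$, which vanishes on the Simons cone $\{r_1=r_2\}$.

The cone minimizes area for $N\ge8$ \cite{BDG}. Whether the saddle solution minimizes energy in these dimensions was asked by Jerison and Monneau \cite{JM} and by Cabr\'e and Terra \cite{CT1,CT2,Cabre}, in connection with the conjecture of De Giorgi. For $W'''>0$ on $(0,1)$, Cabr\'e \cite{Cabre} proved uniqueness of this solution, and its stability for $N\ge14$. Liu, Wang and Wei constructed other non-planar minimizers for $N\ge8$ \cite{LWW1}. In \cite{LWW2} they proved stability for $N=8,10,12$ in the Allen--Cahn case $W=(1-u^2)^2/4$, by estimates specific to that potential, and conjectured stability in $\R^8$ for general double wells. Recently Lee and Sarnataro \cite{LS} proved that the saddle solution of the Allen--Cahn equation is a global minimizer for all $m\ge4$.

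Minimality says that the excess of energy is nonnegative. We determine what the excess controls. For the perimeter and minimizing Lawson cones this was done by De Philippis and Maggi \cite{DM}. To our knowledge no such inequality has been known for the saddle solution in any dimension, and neither has the best Hardy constant for its second variation. Our proof does not assume minimality or stability, and yields both for all potentials of the class described below.

\subsection{Saddle solutions -- definitions and notations}

Throughout the paper $W\in C^\infty(\R)$ is even, and
\begin{equation}\label{W}
W(1)=W'(1)=0,\qquad W'<0\ \text{ on }(0,1),\qquad \inf_{[1,\infty)}W''>0 .
\end{equation}
We write $f=-W'$, $n=m-1$, $s=r_1$, $t=r_2$ and $d=|s-t|$. Block-radial functions and vector fields are identified with functions and vector fields on the quadrant $Q=(0,\infty)^2$. The divergence in $\R^N$ becomes $\Div Z=(st)^{-n}\operatorname{div}((st)^nZ)$, and the equation becomes
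\begin{equation}\label{eq}
u_{ss}+u_{tt}+n\Big(\frac{u_s}{s}+\frac{u_t}{t}\Big)+f(u)=0 .
\end{equation}
The linearized operator $L=\Div\nabla+f'(u)$ satisfies
\begin{equation}\label{Lu}
Lu_s=\frac{n}{s^2}u_s,\qquad Lu_t=\frac{n}{t^2}u_t,\qquad L(su_s+tu_t)=-2f(u).
\end{equation}

\begin{definition}
A saddle solution is a solution $u=u(s,t)$ of $\Delta u=W'(u)$ in $\R^N$ such that $u(t,s)=-u(s,t)$ and $0<u<1$ for $s>t$. For $\xi\in H^1(\R^N)$ with compact support, the excess of energy is
$$
\En(\xi)=\int_{\R^N}\Big(\frac{|\nabla(u+\xi)|^2}{2}+W(u+\xi)-\frac{|\nabla u|^2}{2}-W(u)\Big)dx .
$$
\end{definition}

In the statements below $u$ is the saddle solution constructed in Lemma~\ref{lem:saddle}. If $f''<0$ on $(0,1)$, as in the Allen--Cahn case, there is only one saddle solution \cite[Theorem 1.2]{Cabre}. Positive constants $c,C$ may depend on $m$ and $W$.

\subsection{Organization of the paper and main results}

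Section 2 contains estimates for $\nabla u$. In Section 3 we prove our main result.

\begin{thm}\label{thm:main}
Let $m\ge4$ and assume \eqref{W}. There is $C>0$ such that for every $\xi\in H^1(\R^N)$ with compact support,
\begin{equation}\label{main}
\int_{\R^N}\frac{\xi^2}{r_1r_2}\,dx+\int_{\R^N}\frac{1+|r_1-r_2|}{1+|x|^2}\big(\xi^2+|\nabla\xi|^2\big)dx\le C\,\En(\xi).
\end{equation}
In particular, in every bounded domain $u$ is the only minimizer of the energy with its boundary values.
\end{thm}

The second weight is of the optimal order at every distance from the cone, see Remark~\ref{rem:opt}. We do not determine the best constant in \eqref{main}, but we do so for the second variation.

\begin{thm}\label{thm:lin}
Let $m\ge3$ and assume \eqref{W}. For every $\xi\in C_0^\infty(\R^N)$,
\begin{equation}\label{lin}
\int_{\R^N}\big(|\nabla\xi|^2+W''(u)\xi^2\big)dx\ge\frac{(2m-5)^2-8}{8}\int_{\R^N}\frac{\xi^2}{r_1r_2}\,dx ,
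\end{equation}
and the constant is the best possible.
\end{thm}

The constant is $-7/8$ in $\R^6$ and $1/8$ in $\R^8$. Thus the restriction $m\ge4$ in Theorem~\ref{thm:main} is sharp, and the conjecture of \cite{LWW2} holds for the potentials \eqref{W}. The CKN inequalities of \cite{ST} carry over as well, although for $p>2$ we do not claim that the weight is optimal.

\begin{corollary}\label{cor}
Let $m\ge4$ and $2\le p<\infty$. For all block-radial $\xi\in C_0^\infty(\R^N)$,
$$
\left(\int_{\R^N}\Big(\frac{(1+d)^{1/2}}{1+|x|}\,\frac{|\xi|}{r_\gamma^{N(\frac1p-\frac12)+1}}\Big)^pdx\right)^{2/p}\le C_p\,\En(\xi).
$$
If $p<\frac{2N}{N-2}$, the symmetry of $\xi$ is not needed.
\end{corollary}

The proof has two parts. First we show that $|\nabla u|$ increases along the level curves of $u$. Here we combine a deformation with the strong maximum principle, as Caffarelli and Friedman \cite{CF} did for convexity. Then we use this monotonicity to build a sub-calibration for each level set. Sub-calibrations of the Simons cone are due to De Philippis and Paolini \cite{DP}, and their quantitative use to \cite{DM}; for calibrations of the Allen--Cahn energy see \cite{AAC}. The elementary inequalities behind our field are proved in the Appendix.

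\section{Preliminary estimates}

For a solution of \eqref{eq} without critical points we put
$$
\mu=|\nabla u|,\qquad \nu=\frac{\nabla u}{\mu}=(\cos\theta,\sin\theta)=(A,-B),\qquad \tau=(B,A),
$$
$$
J=\partial_\nu\theta,\qquad k=\partial_\tau\theta,\qquad H=\Div\nu=k+n\Big(\frac As-\frac Bt\Big).
$$
Thus $J$ is the curvature of the gradient lines, and $H$ is the mean curvature of the level sets in $\R^N$.

\begin{lem}\label{lem:J}
For any real $n$ and any smooth $f$ we have
\begin{gather}
\partial_\nu\mu+H\mu+f(u)=0,\qquad \partial_\tau\mu=J\mu,\label{mu}\\
\partial_\tau H=-\partial_\nu J+\big(H-k+2f(u)/\mu\big)J,\label{Ht}\\
J_{ss}+J_{tt}\equiv-2n\Big[\frac Bs\Big(k-\frac As\Big)^2+\frac At\Big(k+\frac Bt\Big)^2\Big],\label{Jeq}
\end{gather}
where $\equiv$ means equality up to a linear combination of $J,J_s,J_t$ with smooth coefficients.
\end{lem}

\begin{proof}
The identities \eqref{mu} express \eqref{eq} and $u_{st}=u_{ts}$. We have $[\partial_\nu,\partial_\tau]=-J\partial_\nu-k\partial_\tau$. Applied to $\log\mu$ this gives \eqref{Ht}, and applied to $\theta$ it gives $\partial_\nu k=\partial_\tau J-J^2-k^2$.

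Put $k_1=A/s$, $k_2=-B/t$, $l_1=B/s$, $l_2=A/t$. Then $\partial_\nu k_i=Jl_i-k_i^2$ and $\partial_\tau k_i=l_i(k-k_i)$. With $\mathcal A=k^2+n(k_1^2+k_2^2)$ we obtain
$$
\partial_\nu H=\partial_\tau J-J^2+n(l_1+l_2)J-\mathcal A,\qquad
\partial_\tau\mathcal A=2k\,\partial_\tau H-2n\sum_il_i(k-k_i)^2 .
$$
By \eqref{Ht}, $\partial_\tau H\equiv0$, and so $[\partial_\nu,\partial_\tau]H\equiv0$. Hence
$$
-\partial_\nu\partial_\nu J\equiv\partial_\nu\partial_\tau H\equiv\partial_\tau\partial_\nu H\equiv\partial_\tau\partial_\tau J+2n\sum_il_i(k-k_i)^2,
$$
which is \eqref{Jeq}.
\end{proof}

The inequalities \eqref{slopes} below are known for special potentials \cite{Cabre,LWW2}. The new estimate is $J\ge0$.

\begin{lem}\label{lem:saddle}
Let $m\ge2$. There is a saddle solution $u$ such that $u\to1$ uniformly as $s-t\to\infty$, $u_s>0$ for $s>0$, $J\ge0$ in $Q$, and
\begin{equation}\label{slopes}
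A\ge B>0,\qquad sB\ge tA\qquad\text{for }0<t\le s .
\end{equation}
\end{lem}

\begin{proof}
1. \emph{An auxiliary problem.} For large $R$ let $G\subset\{0<t<s\}$ be the curvilinear quadrilateral with the following sides:
\begin{itemize}
\item $\Sigma_0$ lies on the diagonal $s=t$;
\item $\Gamma_1$ is the arc of $st=1/R$ from the diagonal to the point $(R,R^{-2})$;
\item $\Sigma_1$ goes up from this point along a circle centred at $(2R,0)$;
\item $\Gamma_2$ lies on the circle centred at $(2R,2R)$ which is orthogonal to $\Sigma_1$.
\end{itemize}
All four angles are right. The sides $\Gamma_i$ are graphs of decreasing functions with positive curvature. On $\Sigma_1$ we have $R\le s<2R$, and on $\Gamma_2$ we have $t>R/3$ and $s+t<2R$. For $\lambda\in[0,1]$ consider \eqref{eq} in $G$ with $(n,f)$ replaced by $(\lambda n,\lambda f)$, and with
$$
0\le u\le1,\qquad u=0\text{ on }\Sigma_0,\qquad u=1\text{ on }\Sigma_1,
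$$
and the homogeneous Neumann condition on $\Gamma_1\cup\Gamma_2$.

The solutions are smooth off the corners and bounded in $C^{2,\alpha}(\overline G)$. Indeed, near a corner we flatten $\Gamma_i$ conformally and reflect $u$ evenly. The Dirichlet side and its mirror image form a $C^{2,1}$ curve. The $W^{2,p}$ estimate shows that the Laplacian of the reflected function is H\"older continuous, and Schauder's estimate applies. Hopf's lemma in the reflected domain also shows that $\nabla u\ne0$ on the closed sides $\Sigma_0,\Sigma_1$.

Extend $f$ by zero outside $[0,1]$ and invert the linear part of the problem. The solutions are then the fixed points of a compact map with bounded range. By the Leray--Schauder continuation theorem \cite{LeS}, there is a connected set $\mathcal S\subset[0,1]\times C^2(\overline G)$ of solutions $(\lambda,u)$ meeting both $\lambda=0$ and $\lambda=1$. We claim that all its elements satisfy
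\begin{equation}\label{good}
\nabla u\ne0\quad\text{and}\quad J>0\quad\text{in }\overline G .
\end{equation}
This condition is open. We use two facts about the boundary. If $\nabla u\neq0$ on $\Gamma_i$, then $\Gamma_i$ is a gradient line, so $J>0$ on it, endpoints included. Also $H=0$ on $\Sigma_0$, while on $\Sigma_1$ the vector $\nu$ points to the centre, so that $H$ is a positive multiple of $2\lambda n(R/s-1)-1$. Therefore
\begin{equation}\label{bdry}
\partial_\tau H=0\ \text{ on }\Sigma_0,\qquad \partial_\tau H\le0\ \text{ on }\Sigma_1,
\end{equation}
with equality if $\lambda=0$.

2. \emph{The case $\lambda=0$.} Here $u$ is the real part of a conformal map of $G$ onto a rectangle, so $\nabla u\ne0$. The function $J/\mu$ is the derivative of $\theta$ with respect to the conformal coordinate $u$, so it is harmonic (cf.\ \cite{Tal}). By \eqref{mu} and \eqref{Ht}, $\partial_\nu(J/\mu)=kJ/\mu$ on $\Sigma_0\cup\Sigma_1$. We have $k=0$ on $\Sigma_0$, and $k<0$ on $\Sigma_1$, where $\nu$ is the outer normal. A nonpositive minimum of $J/\mu$ would contradict Hopf's lemma. Thus \eqref{good} holds.

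3. \emph{Condition \eqref{good} is closed in $\mathcal S$.} Under \eqref{good}, every gradient line runs from $\Sigma_0$ to $\Sigma_1$, and $\theta$ increases along it. The boundary values give $-\pi/4\le\theta<0$. Hence a limit $u$ of such solutions satisfies $u_s\ge-u_t\ge0$, and $u_s>0$ in $G$ by \eqref{Lu} and the strong maximum principle.

Suppose that $\nabla u=0$ at an interior point of $\Gamma_i$, with inner normal $e$. Both $u_s$ and $-u_t$ have a minimum there. So $\nabla u_s=c_1e$ and $\nabla u_t=-c_2e$, where $c_2\ge0$, and $c_1>0$ by Hopf's lemma. Since $e_1e_2>0$, this contradicts $u_{st}=u_{ts}$. Thus $\nabla u\ne0$ and $J\ge0$ in $\overline G$.

The right hand side of \eqref{Jeq} is nonpositive, so $J>0$ in $G$. At a zero of $J$ on $\Sigma_0$ or $\Sigma_1$, the outer normal derivative of $J$ would be nonnegative by \eqref{Ht} and \eqref{bdry}, contrary to Hopf's lemma. This proves the claim. Let $u_R$ be an element of $\mathcal S$ with $\lambda=1$.

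4. \emph{The inequality $sB\ge tA$ for $u=u_R$.} Let $r^2=s^2+t^2$ and $z_1+iz_2=(s+it)^2/2$. Equation \eqref{eq} becomes $\Delta_zu+nu_{z_2}/z_2+f(u)/(2|z|)=0$. Differentiating it, we find that $h=u_{z_2}=(tu_s+su_t)/r^2$ satisfies
$$
Lh=\frac{nr^2}{s^2t^2}\,h+\frac{4st}{r^4}f(u)\ge\frac{nr^2}{s^2t^2}\,h .
$$
We have $h=0$ on $\Sigma_0\cup\Gamma_1$. On $\Sigma_1$ the sign of $h$ is that of $R-s$, and on $\Gamma_2$ that of $(t-s)(2R-s-t)$. Thus $h_+\in H_0^1(G)$. By \eqref{Lu}, $su_s+tu_t$ is a positive supersolution of $L$ in $G$, so the quadratic form of $-L$ is nonnegative on $H_0^1(G)$. Testing with $h_+$ gives $h\le0$.

5. \emph{The limit $R\to\infty$.} A subsequence of $u_R$ converges in $C^2_{\rm loc}(\{0<t\le s\})$. The odd extension $u$ of the limit is a bounded solution off the set $\{st=0\}$. This set has zero capacity, so $u$ is a solution in $\R^N$.

Let $\psi_\rho$ be a nonnegative, radially nonincreasing minimizer of the energy in $H_0^1(B_\rho)$, $B_\rho\subset\R^N$. Then $\psi_\rho<1$, and $\psi_\rho(0)\to1$ as $\rho\to\infty$, because the energy of $\psi_\rho$ is $O(\rho^{N-1})$. Extend $u_R$ by $1$ across $\Sigma_1$, and slide the centre $x_0$ of the ball along $t=\rho+2$, from $s=3R/2$ to $s=t+3\rho$. For large $R$ the strong maximum principle gives $u_R\ge\psi_\rho(\cdot-x_0)$ throughout. The final inequality passes to $u$, so $u$ is a saddle solution. Sliding further, we get $u(x_0)\ge\psi_\rho(0)$ on the connected set $\{s-t\ge3\rho\}$.

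Finally, $\partial_{x_1}u\ge0$ solves the linearized equation in $\{x_1>0\}$, so it is positive there. The other inequalities pass to the limit, and $J=\partial_\tau\log\mu$ is symmetric in $s$ and $t$.
\end{proof}

\begin{lem}\label{lem:size}
The function $\phi=\artanh u$ satisfies $|\nabla\phi|\le C$ and $cd-C\le|\phi|\le Cd$. For every $r_0>0$, $\inf_{|x|\ge r_0}|\nabla\phi|>0$.
\end{lem}

\begin{proof}
The positive functions $1\pm u$ solve linear equations with bounded coefficients. Harnack's inequality and the gradient estimate give $|\nabla\phi|\le C$, hence $|\phi|\le Cd$. The rest follows if $u_s/(1-u)$ has a positive lower bound on $\{s\ge t,\ |x|\ge r_0\}$.

Suppose that it tends to zero at points $x_i=(s_ie_1,t_ie_1)$ of this set. Then $s_i\to\infty$. A subsequence of $(1-u(x_i+\cdot))/(1-u(x_i))$ converges in $C^2_{\rm loc}$ to some $h$ with $h(0)=1$. Harnack's inequality for $\partial_{x_1}u$ gives $\partial_{x_1}h=0$. If $s_i-t_i$ is bounded, then $h\to0$ as $x_1\to\infty$ by Lemma~\ref{lem:saddle}, a contradiction. If $s_i-t_i\to\infty$, then $|u_t|\le u_s$ gives $h=1$, whereas $\Delta h=W''(1)h$. This is again a contradiction.
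\end{proof}

We shall project points onto level curves of $u$ along the curves $\chi\mapsto(sp(\chi),tq(\chi))$, defined as follows. Let $\chi_0=\arctan\frac7{24}$ and $q_0=\frac{17}{25}$, and put
\begin{equation}\label{pq}
\begin{aligned}
p&=\cos\chi-\sin\chi,& q&=\cos\chi+\sin\chi&&\text{for }-\chi_0\le\chi<\tfrac\pi4,\\
p&=1+\frac{252}{625(1+q)},& q&=q_0+\chi_0+\chi&&\text{for }-\chi_0-q_0<\chi\le-\chi_0 .
\end{aligned}
\end{equation}
The arcs meet at $(\frac{31}{25},\frac{17}{25})$. A prime denotes $\partial_\chi$, and $w=pq$. We have $p'<0<q'$, $\max(p,q)\ge1$ and
\begin{equation}\label{inside}
p^2+q^2\le2 .
\end{equation}
Equality holds on the first arc. On the second, \eqref{inside} follows by convexity from the values at the endpoints.

The next lemma involves no differential equation. It is proved in the Appendix.

\begin{lem}\label{lem:field}
Let $n\ge3$, and let $(s,t,A,B)$ range over the set given by \eqref{slopes} and $A^2+B^2=1$. There are functions $g(s,t,\chi)$ and $D(s,t,A,B,\chi)$, vanishing at $\chi=0$ and locally Lipschitz up to either side of $\chi=-\chi_0$, with $g$ smooth in $(s,t)$, such that:
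\begin{enumerate}
\item[(i)] if $X^0=(Bq,Ap)$ and $X\in\R^2$ is determined by
$$
(X^0-X)\cdot(sp',tq')=g,\qquad (X^0-X)\cdot(Bp,Aq)=D,
$$
then $|X|\le1$;
\item[(ii)] $\chi g\ge0$, and $D(-\chi_0-0)\le D(-\chi_0+0)$;
\item[(iii)] for a.e.\ $\chi$ we have $\M\sign\chi\ge\frac1{50}|(p-1,q-1)|$, where
$$
\M=-w^{-n}(w^nD)'+A^2qp'+B^2pq'+Bg_s+Ag_t+n\Big(\frac Bs+\frac At\Big)g .
$$
\end{enumerate}
\end{lem}

\section{Proofs of the main results}

\subsection{Calibration of the level sets}

Let $x=(S,T)\in Q$. By Lemma~\ref{lem:saddle}, the function $\chi\mapsto u(S/p,T/q)$ increases from $-1$ to $1$, with positive one-sided derivatives. So for $\ell\in[0,1)$ there is exactly one $\chi$ such that
$$
y(x,\ell)=(s,t)=(S/p,T/q)\quad\text{satisfies}\quad u(y)=\ell .
$$
The map $y$ is locally Lipschitz, $s\ge t$, and $\chi$ has the sign of $\ell-u(x)$. For $\ell<0$ we put $y(x,\ell)=y(x^*,-\ell)^*$, where $^*$ exchanges the coordinates.

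\begin{prop}\label{prop:cal}
Let $m\ge4$, $\xi\in C_0^\infty(\R^N\setminus\{r_1r_2=0\})$, $v=u+\xi$ and $|v|<1$. Then
\begin{equation}\label{cal}
\En(\xi)\ge\frac1{100}\int_{\R^N}\Theta\,dx,\qquad
\Theta(x)=\left|\int_{u(x)}^{v(x)}|\nabla u(y)|\,\frac{|x-y|}{|y|^2}\,d\ell\right| ,
\end{equation}
where $y=y(x,\ell)$ and the distances are taken in $Q$.
\end{prop}

\begin{proof}
1. Put $\mu(x,\ell)=|\nabla u(y(x,\ell))|$ and $P(x,\ell)=W(\ell)-\frac12\mu(x,\ell)^2$. Then
\begin{equation}\label{young}
\tfrac12|\nabla v|^2+W(v)\ge\mu(x,v)|\nabla v|+P(x,v),
\end{equation}
with equality for $v=u$.

The function $P$ may jump at $\ell=0$. Let $S>T$, so that $u(x)>0$. The points $y(x,\pm0)$ lie on the diagonal, and $|y(x,-0)|=|x|\le|y(x,+0)|$ by \eqref{inside}. Since $J\ge0$, $|\nabla u|$ is nondecreasing along the diagonal. Hence $P(x,-0)\ge P(x,+0)$. The case $S<T$ is symmetric. In both cases
\begin{equation}\label{Pjump}
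P(x,v)-P(x,u)\ge\int_u^vP_\ell(x,\ell)\,d\ell ,
\end{equation}
where $P_\ell$ is the derivative a.e.

2. Fix $\ell>0$, and let $\sigma$ be the arc length on $\{u=\ell\}\subset Q$ in the direction $\tau$. We use $(\sigma,\chi)$ as coordinates for $x=(sp,tq)$. The quantities $A,B,J,k,H$ are evaluated at $y=(s,t)$. We have $x_\sigma=(Bp,Aq)$ and $x_\chi=(sp',tq')$. Put
$$
j=\det(x_\sigma,x_\chi)=tBpq'-sAqp',\qquad U=-X^0\cdot x_\chi=-sBqp'-tApq' .
$$
By \eqref{pq}, $0<j\le2|y|$. When $x$ is fixed and $\ell$ varies, $y$ moves in the direction $(-sqp',-tpq')=j\nu+U\tau$. So $\mu\mu_\ell=\partial_\nu\mu+(U/j)\partial_\tau\mu$, and \eqref{mu} gives
\begin{equation}\label{Pl}
jP_\ell=\mu(Hj-JU).
\end{equation}

With $X$ from Lemma~\ref{lem:field}, define $Z(x,\ell)=\mu\,(X_2,-X_1)$. Then $|Z|\le\mu$, and $Z=\nabla u$ on $\{u=\ell\}$. Taking the exterior derivative of
$$
(ST)^n\mu\,X\cdot dx=\mu(st)^nw^n\big((w-D)\,d\sigma-(U+g)\,d\chi\big)
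$$
we get
$$
j\Div Z=-\mu w^{-n}\big(w^n(w-D)\big)'-(st)^{-n}\partial_\sigma\big(\mu(st)^n(U+g)\big).
$$
Since $\partial_\sigma(s,t,A,B)=(B,A,kB,-kA)$, we have
$$
(st)^{-n}\partial_\sigma\big((st)^nU\big)=-Hj-nw'-B^2qp'-A^2pq' .
$$
Together with \eqref{Pl} and $\partial_\sigma\mu=J\mu$, this yields
\begin{equation}\label{key}
j\,(P_\ell-\Div Z)=\mu\,(Jg+\M).
\end{equation}
Second derivatives of $u$ enter the right hand side only through $J\ge0$. Since $|x-y|\le|y|\,|(p-1,q-1)|$, Lemma~\ref{lem:field} gives
\begin{equation}\label{sub}
(P_\ell-\Div Z)\sign(\ell-u)\ge\frac{\mu\,|x-y|}{100\,|y|^2}\quad\text{a.e.}
\end{equation}
The distribution $\Div Z$ also has a singular part on $\{\chi=-\chi_0\}\subset\{u>\ell\}$. By (ii) it is nonnegative, so it has the sign required in \eqref{sub}. For $\ell<0$ the field $Z(x,\ell)=-Z(x^*,-\ell)^*$ has the same properties.

3. Let $\Omega\Subset\R^N\setminus\{r_1r_2=0\}$ be an open set containing the support of $\xi$. If $\ell\ne0$ is a regular value of $v$ in $\Omega$, then
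\begin{multline*}
\int_{\Omega\cap\{v=\ell\}}\mu-\int_{\Omega\cap\{u=\ell\}}\mu+\int_\Omega(1_{v>\ell}-1_{u>\ell})P_\ell\,dx\\
\ge\int_\Omega|1_{v>\ell}-1_{u>\ell}|\,\frac{\mu\,|x-y|}{100\,|y|^2}\,dx .
\end{multline*}
To see this, apply the divergence theorem to mollifications of $Z$, drop the mollified singular part, which has a favourable sign, and pass to the limit using \eqref{sub}. Now integrate in $\ell$. The coarea formula, \eqref{young} and \eqref{Pjump} give \eqref{cal}.
\end{proof}

\subsection{Inequalities for the excess of energy}

\emph{Proof of Theorem \ref{thm:main}.}
1. Let $u+\bar\xi$ be the truncation of $u+\xi$ at $\pm1$. By \eqref{W},
$$
\En(\xi)\ge\En(\bar\xi)+c\|\xi-\bar\xi\|_{H^1}^2 .
$$
The left hand side of \eqref{main} is a bounded quadratic form on $H^1$, by \eqref{ST}. So it suffices to consider $\bar\xi$. Multiply $\bar\xi$ by $1-\varepsilon$, cut it off near $\{r_1r_2=0\}$ and mollify. These approximations converge boundedly and in $H^1$. Hence we may assume that $\xi$ is as in Proposition~\ref{prop:cal}. The same argument shows that $\En\ge0$ for all compactly supported perturbations.

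2. Fix $r_0,\eta>0$. We claim that for $|x|\ge r_0$,
\begin{equation}\label{Theta}
\Theta\ge c_{r_0}\frac{\xi^2}{|x|^2},\qquad\text{and}\qquad
\Theta\ge c_{r_0,\eta}\frac{1+d}{|x|^2}\quad\text{if }|\xi|\ge\eta .
\end{equation}
Let $\ell$ lie between $u$ and $u+\xi/2$. Then $1-|\ell|\ge(1-|u|)/2$, so $|\phi(y)|\le|\phi(x)|+C$. By Lemma~\ref{lem:size}, $d(y)\le C(1+|x|)$. One coordinate of $y$ is at most $|x|$, because $\max(p,q)\ge1$. With \eqref{inside} we get $|x|/\sqrt2\le|y|\le C_{r_0}|x|$. By Lemma~\ref{lem:size} again, the integrand of $\Theta$ is at least
$$
c_{r_0}|x|^{-2}(1-\ell^2)\,|\artanh\ell-\phi(x)| .
$$
For $\tilde\ell$ between $u$ and $\ell$ we have $1-\tilde\ell^2\le2(1-\ell^2)$. So the product of the last two factors is at least $|\ell-u|/2$, which gives the first bound. If $|\xi|\ge\eta$ and $\ell$ lies between $u+\xi/4$ and $u+\xi/2$, then $1-|\ell|\ge\eta/4$. The last factor is then at least $\max(\eta/4,\,cd-C_\eta)$, which gives the second bound.

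3. Choose $\eta$ and $d_0$ so that $W''\ge W''(1)/2$ on $[1-2\eta,1]$ and $|u|\ge1-\eta$ for $d\ge d_0$. Choose $M\ge2$ with $64M^{-2}\le W''(1)$, and put
$$
\varrho=\frac{M+d}{(M+|x|)^2}.
$$
Then $\varrho\le\frac12$ and $|\nabla\varrho|\le4\varrho/M$. As $u$ is a solution,
$$
\En(\xi)=\int\Big(\tfrac12|\nabla\xi|^2+W(u+\xi)-W(u)-W'(u)\xi\Big)dx .
$$
By convexity, $|\nabla((1-\varrho)\xi)|^2\le(1-\varrho)|\nabla\xi|^2+16M^{-2}\varrho\xi^2$. Since $\En((1-\varrho)\xi)\ge0$, the mean value theorem gives, with some $\vartheta(x)\in[\frac12,1]$,
$$
\En(\xi)\ge\int\varrho\Big(\tfrac12|\nabla\xi|^2-8M^{-2}\xi^2+\xi\big(W'(u+\vartheta\xi)-W'(u)\big)\Big)dx .
$$
The last term is at least $-C\xi^2$ everywhere, and at least $\frac14W''(1)\xi^2$ where $d\ge d_0$ and $|\xi|\le\eta$. Using \eqref{cal} and \eqref{Theta} on the remaining set, we obtain
$$
\int\varrho\,(|\nabla\xi|^2+\xi^2)\,dx\le C_{r_0}\En(\xi)+C\int_{B_{r_0}}\xi^2dx,
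$$
with $C$ independent of $r_0\in(0,1)$. By the Sobolev inequality the last integral is at most $Cr_0^2\|\xi\|_{H^1(B_1)}^2$. For small $r_0$ it is absorbed by the left hand side. This bounds the second term of \eqref{main}, and shows that
\begin{equation}\label{H1}
\|\sqrt\varrho\,\xi\|_{H^1(\R^N)}^2\le C\,\En(\xi).
\end{equation}
Finally, $(r_1r_2)^{-1}\le C\varrho\,(1+r_1^{-2}+r_2^{-2})$. So the first term of \eqref{main} is bounded by \eqref{H1} and the Hardy inequality in each block. \hfill$\Box$

\medskip
\emph{Proof of Corollary \ref{cor}.}
For two blocks of dimension $m\ge3$, Theorem 3 of \cite{ST} gives
$$
\big\|r_\gamma^{-N(\frac1p-\frac12)-1}h\big\|_p\le C_p\|\nabla h\|_2
$$
for block-radial $h$ if $2\le p<\infty$, and for all $h$ if $2\le p<\frac{2N}{N-2}$. Take $h=\sqrt\varrho\,\xi$ and use \eqref{H1}. \hfill$\Box$

\begin{remark}\label{rem:opt}
Let $V$ be a smooth compactly supported vector field equal to $\nabla(s-t)$ near $\{s=t=1\}$. For $1\le h\le cR$ define $v$ by $v(x+hV(x/R))=u(x)$. The first inner variation at $u$ vanishes, and the energy of $u$ in $B_{CR}$ is $O(R^{N-1})$ by Lemma~\ref{lem:size}. Hence $\En(v-u)\le Ch^2R^{N-3}$. On the other hand, $|v-u|\ge c$ on a set of measure at least $chR^{N-1}$ on which $d\asymp h$ and $|x|\asymp R$. So the second term of \eqref{main} is comparable to $\En(v-u)$ for all such $h$ and $R$.
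\end{remark}

\subsection{The sharp inequality for the second variation}

Here and in the Appendix we use the notation
$$
a=A^2-B^2,\quad b=2AB,\quad K=sA+tB,\quad E=sB-tA,\quad\kappa=K/\sqrt{2st}.
$$
Under \eqref{slopes} we have $s/t\ge A/B\ge1$, and therefore
\begin{equation}\label{kappa}
\kappa\ge b^{-1/2}\ge1,\qquad \frac{s+t}{\sqrt2}\le K\le\sqrt{s^2+t^2},\qquad sB+tA\le K .
\end{equation}

\emph{Proof of Theorem \ref{thm:lin}.}
1. By density we may assume that $\xi$ vanishes near $\{r_1r_2=0\}$. For a vector field $Y$ which is smooth off this set, expanding $\int|\nabla\xi-\xi Y|^2\ge0$ shows that the left hand side of \eqref{lin} is at least $-\int(\Div Y+|Y|^2+f'(u))\xi^2$. We take
$$
Y=\nabla\log\mu+\frac EK\nabla\theta-\frac zK\tau,\qquad z=\frac{sB+tA+h}{K},\qquad h=\rho\,\frac{s+t}{\sqrt2},
$$
where $\rho=n-\frac32>0$. Since $u_s+iu_t=\mu e^{i\theta}$, \eqref{Lu} gives
\begin{align*}
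\Div\nabla\log\mu+|\nabla\log\mu|^2+f'(u)&=|\nabla\theta|^2+n(A^2s^{-2}+B^2t^{-2}),\\
\Div\nabla\theta+2\nabla\log\mu\cdot\nabla\theta&=nAB(s^{-2}-t^{-2}).
\end{align*}
We also have
\begin{gather*}
\nabla\frac EK=-\Big(1+\frac{E^2}{K^2}\Big)\nabla\theta+\frac{(t,-s)}{K^2},\qquad \Div\tau=-J+\frac{nK}{st},\\
\partial_\tau K=b+kE,\qquad\partial_\tau(sB+tA)=1-k(sA-tB).
\end{gather*}
On substitution the terms with $|\nabla\theta|^2$ and with $k$ cancel, and we obtain
\begin{equation}\label{ric}
-K^2\big(\Div Y+|Y|^2+f'(u)\big)=hJ+1+\partial_\tau h+\frac{nhK}{st}-2bz-z^2 .
\end{equation}
The constant in \eqref{lin} is $(\rho^2-2)/2$. So we must show that \eqref{ric} is at least $(\rho^2-2)\kappa^2$.

By symmetry let $s\ge t$. Put $e=\frac{s-t}{s+t}$ and $\lambda=\frac{\sqrt2K}{s+t}$, so that $\kappa^2=\lambda^2/(1-e^2)$. By \eqref{kappa}, $1\le\lambda\le1+e$, and hence $\kappa^2(2/\lambda-1)\ge1$. Therefore
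$$
\frac{nhK}{st}-(\rho^2-2)\kappa^2=\rho^2\kappa^2\Big(\frac2\lambda-1\Big)+\frac{3\rho\kappa^2}{\lambda}+2\kappa^2\ge\rho^2+3\rho\kappa+2 .
$$
Moreover $\partial_\tau h\ge\rho\sqrt b\ge\rho/\kappa$, and $0\le z\le1+\rho$, so $2bz+z^2\le\rho^2+4\rho+3$. As $J\ge0$ and $3\kappa+1/\kappa\ge4$, \eqref{lin} follows.

2. For sharpness we use test functions of the type used in \cite{CT1,CT2}. Let $r=(s+t)/\sqrt2$ and $\zeta=(s-t)/\sqrt2$. By \eqref{slopes}, $0\le u_s+u_t\le(1-t/s)u_s$ for $s\ge t$. So as $r\to\infty$, $u$ converges in $C^1_{\rm loc}$ to the increasing one-dimensional solution, as a function of $\zeta$.

Let $\eta\in C_0^\infty(Q)$ depend only on $r$ near the diagonal, and put $\eta_R=\eta(\cdot/R)$, $\xi=\eta_Ru_\zeta$. The left hand side of \eqref{lin} equals $\int(u_\zeta^2|\nabla\eta_R|^2-\eta_R^2u_\zeta Lu_\zeta)$. By Lemma~\ref{lem:size}, $|\nabla u|\le Ce^{-c|\zeta|}$. By \eqref{Lu} and dominated convergence, the quotient of the two integrals in \eqref{lin} tends, as $R\to\infty$, to
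$$
\frac{\int_0^\infty(\eta_r^2-2nr^{-2}\eta^2)\,r^{2n}dr}{2\int_0^\infty\eta^2r^{2n-2}dr}.
$$
By the sharp one-dimensional Hardy inequality, the infimum of this expression is $\frac12\big((n-\frac12)^2-2n\big)=\frac12(\rho^2-2)$. \hfill$\Box$

\section{Appendix}

We prove Lemma~\ref{lem:field}. For a given $g$, the first equation in (i) defines a line. We shall show that it meets the unit disc in a chord on which the left hand side of the second equation takes the value $D$.

\medskip
1. \emph{Auxiliary functions.} For $0<\chi<\pi/4$ we have $w=\cos2\chi$. Put
$$
\delta=\sin2\chi,\qquad\varphi=\tfrac8{11}\delta w^3,\qquad\Lambda=\sqrt{1+w^2+w^4}.
$$
Then $p^2=1-\delta$, $q^2=1+\delta$, $p'=-q$, $q'=p$, and
\begin{equation}\label{der}
w^{-n}(w^{n+1}\delta^2)'=4\delta-(2n+6)\delta^3 .
\end{equation}
Define $\omega\in(\chi,\frac\pi2-\chi)$ by $\cos(\omega+\chi)=w^3$, so that $\sin(\omega+\chi)=\delta\Lambda$. Then
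$$
2\sin\chi\sin\omega=\delta^2\Big(\Lambda-\frac{w^3}{1+w}\Big),\qquad 2\sin\chi\cos\omega=\delta\big(w^3+(1-w)\Lambda\big).
$$
As $1+\frac12w^2\le\Lambda\le1+\frac34w^2$ and $\frac12w^3\le\frac{w^3}{1+w}\le\frac12w^2$, we get
\begin{equation}\label{A1}
\delta^2\le2\sin\chi\sin\omega\le\tfrac54\delta^2,\qquad 2\sin\chi\cos\omega\ge\delta w^2 .
\end{equation}
We also have
\begin{equation}\label{A2}
\varphi\le p\sin\omega,\qquad\delta+\varphi\le\delta\Lambda .
\end{equation}
The first inequality holds because $\sin\omega\ge\delta\cos\chi$ and
$$
\frac{w^3}{p\cos\chi}=w^2(1+\tan\chi)\le(1-\delta^2)(1+\delta)\le\frac{32}{27}.
$$
The second holds because $\Lambda^2\ge1+2w^3\ge(1+\frac8{11}w^3)^2$. Put
\begin{align*}
\alpha&=q(\sin\omega+\cos\omega-q)=q^2(\delta\Lambda-1)+w^4,\\
\beta&=p(\sin\omega-\cos\omega+p)=p^2(\delta\Lambda+1)-w^4 .
\end{align*}
Then $\beta>0$, as $\omega>\chi$, and
$$
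\alpha\beta=2w^4\delta^2(1+w^2-\Lambda)=\frac{2w^6\delta^2}{1+w^2+\Lambda}\ge\frac{2w^6\delta^2}{2+\sqrt3}\ge\varphi^2 .
$$
So $sB\alpha+tA\beta$ and $sB\beta+tA\alpha$ are both at least $\sqrt{2bst}\,\varphi$. From $s/t\ge A/B$ we get $(A-B)(s-t)/\sqrt{2st}\ge(1-b)/\sqrt b\ge2(1-\sqrt b)$. Hence
\begin{equation}\label{A3}
\min(sB\alpha+tA\beta,\ sB\beta+tA\alpha)\ge\sqrt{2st}\,\varphi-\tfrac12(A-B)(s-t)\varphi .
\end{equation}

\medskip
2. \emph{The range $0<\chi<\pi/4$.} Put $g=\sqrt{2st}\,\varphi$ and
$$
h=(2n+1)\kappa\varphi-\tfrac{101}{20}\delta+(2n+6)\delta^3-a,\qquad F=\int_0^\chi w^nh,\qquad D=w\delta^2-w^{-n}F_- ,
$$
where $F_\pm=\max(\pm F,0)$. By \eqref{der}, $\M=\frac1{20}\delta+w^{-n}(F_+)'$. Also
$$
w^5\frac{\partial}{\partial(\delta^2)}\frac{h}{\delta w^3}=(2n+6)\Big(1+\frac{\delta^2}2\Big)-\frac{303}{40}-a\Big(\frac2\delta-\frac1{2\delta^3}\Big)\ge12-\frac{303}{40}-2>0 .
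$$
So $h$ changes sign at most once, from minus to plus, and $F_+$ is nondecreasing. Thus $\M\ge\delta/20$. This gives (iii), since $|(p-1,q-1)|\le2\delta$.

We turn to (i). Put $Y=(Bp,Aq)$, so that $|Y|^2=1+a\delta$, and
$$
U=sBq^2-tAp^2=q^2E+2\delta tA,\qquad\Upsilon(X)=sqX_1-tpX_2-U .
$$
We need a point of the chord $\{\Upsilon=g\}$ with $X\cdot Y=w^3+w^{-n}F_-$. Note that $\Upsilon(0)\le0$ and $\Upsilon(Y/|Y|)=wE/|Y|-U\le0$.

The vector $X^1=|Y|^{-2}\big(w^3Y+\delta\Lambda(Aq,-Bp)\big)$ lies in the disc, and $X^1\cdot Y=w^3$. With $I=sq^2-tp^2=s-t+\delta(s+t)$,
$$
|Y|^2(\Upsilon(X^1)-g)=sB\alpha+tA\beta-g+(A-B)\delta\big(\Lambda I-(A+B)(U+g)\big).
$$
Here $(A+B)U\le(A+B)BI\le I$ and $(A+B)g\le(s+t)\varphi$. By \eqref{A3} and \eqref{A2}, the right hand side is at least $(A-B)I(\delta\Lambda-\delta-\varphi)\ge0$. So the chord meets the segment $[0,X^1]$, at a point with $X\cdot Y\le w^3$.

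The unit vector $X^2=\tau\cos\omega+\nu\sin\omega$ satisfies
$$
\Upsilon(X^2)=sB\alpha+tA\beta+(A-B)(sq-tp)\sin\omega\ge g
$$
by \eqref{A3} and \eqref{A2}. By \eqref{A1},
$$
X^2\cdot Y=w^3+a\sin\chi\cos\omega+(1-b)\sin\chi\sin\omega\ge w^3+V,
$$
where $V=\frac a2\delta w^2+\frac{1-b}2w\delta^2$. So the chord meets $[X^2,Y/|Y|]$, at a point with $X\cdot Y\ge w^3+V$. It remains to prove that $F+w^nV\ge0$.

We have $7(\frac8{11}-\frac57)=\frac1{11}$ and $\frac1{11}\int_0^\chi\delta w^{n+3}\ge\frac1{11}\cdot\frac{n+1}{n+4}\int_0^\chi\delta w^n\ge\frac1{20}\int_0^\chi\delta w^n$. Hence $F+w^nV\ge\Phi_n$, where
$$
\Phi_n=w^nV+\int_0^\chi w^n\Big(\tfrac57(2n+1)\kappa\delta w^3-5\delta+(2n+6)\delta^3-a\Big).
$$
Now
$$
\Phi_n'-w^{n-3}\Phi_3'=2(n-3)w^n\Big(\tfrac57\kappa\delta w^3+\delta^3-\frac{\delta V}w\Big).
$$
The last bracket is at least $\frac57\delta w^3+\frac12\delta^2(\delta-w)$. This is nonnegative, because $\delta<w$ implies $w^2>\frac12$ and $\delta<\frac57$. As $w$ decreases, an integration by parts reduces the matter to $\Phi_3\ge0$.

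Computing the integral and using $\kappa\ge b^{-1/2}\ge(3-b)/2$, we find
$$
\Phi_3\ge\frac{1+b}2M_0+\frac{1-b}2M_1-aM_2,
$$
where
\begin{alignat*}{2}
56M_0&=13-49w^4+56w^6-20w^7&&=(1-w)^2P_0,\\
56M_1&=33+7w^4-40w^7&&=(1-w)P_1,\\
6M_2&=\delta(2+w^2-3w^5)&&=\delta(1-w)P_2 .
\end{alignat*}
The polynomials $P_0,P_1,P_2$ are positive on $[0,1]$. Their coefficients, in increasing powers of $w$, are
$$
(13,26,39,52,16,-20),\qquad(33,33,33,33,40,40,40),\qquad(2,2,3,3,3).
$$
Since $1-b^2=a^2$, it suffices that $M_0M_1\ge M_2^2$, that is, $P_0P_1\ge\frac{784}9(1+w)P_2^2$. The coefficients of $P_0P_1-88(1+w)P_2^2$ are
$$
77,\ 231,\ 462,\ 770,\ -107,\ -1113,\ -312,\ 588,\ 1244,\ 1128,\ -160,\ -800 .
$$
All their partial sums are positive, so by Abel summation this polynomial is positive on $[0,1]$. As $88>784/9$, (i) is proved.

\medskip
3. \emph{The range $[-\chi_0,0)$.} We denote the parameter by $-\chi$ and evaluate all functions of Step 1 at $\chi\in(0,\chi_0]$. The point of the curve \eqref{pq} is then $(q,p)$, and
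$$
w\ge w_0=\tfrac{527}{625},\qquad\delta\le\delta_0=\tfrac{336}{625}.
$$
Put
$$
-g=\sqrt{2st}\,\varphi-\frac{t\delta^3}{\sqrt2},\qquad D=w\delta^2+\frac{a\delta}{2w^2}.
$$
Then $g\le0$, since $\frac{16}{11}w^3\ge\delta^2$. We have $w^{-n}(w^{n-2}\delta/2)'\le(2w^2-1)/w^3\le1$ and $w^3\ge1-\frac32\delta^2$. With \eqref{der} and $A+B\le\sqrt2$ this gives
$$
-\M\ge(2n+1)\varphi-(n+1)\delta^3-5\delta+(2n+6)\delta^3\ge\tfrac1{11}\delta w^3+(n-\tfrac52)\delta^3\ge\tfrac1{20}\delta ,
$$
and (iii) follows.

For (i), put $Y=(Bq,Ap)$, so that $|Y|\le1$, and
$$
\Upsilon(X)=sp(Bp-X_1)+tq(X_2-Aq).
$$
We need a point of the chord $\{\Upsilon=-g\}$ with $X\cdot Y=w-D$. Note that $0\le w-D\le w^3-a\sin\chi$, because $2w^5\ge\delta$ and $w^2\le\cos\chi$.

The unit vector $X^3=\tau\cos\omega-\nu\sin\omega$ satisfies
$$
X^3\cdot Y=w^3-a\sin\chi\cos\omega+(1-b)\sin\chi\sin\omega\ge w-D .
$$
By \eqref{A3} and \eqref{A2}, with $e=A-B$,
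\begin{align*}
\Upsilon(X^3)&=sB\beta+tA\alpha+e(sp-tq)\sin\omega\\
&\ge\sqrt{2st}\,\varphi+e\big(\tfrac12p(s-t)-2t\sin\chi\big)\sin\omega .
\end{align*}
We have $s-t\ge te/B\ge te/(1-e)$. For $\lambda=\tan\chi$,
$$
\frac{e^2(1-\lambda)}{2(1-e)}-2\lambda e\ge-2\lambda^2 .
$$
This is clear if $e\le\lambda$, and otherwise follows from $e^2\ge4\lambda(e-\lambda)$. Therefore, by \eqref{A1},
$$
\Upsilon(X^3)\ge\sqrt{2st}\,\varphi-2t\tan\chi\sin\chi\sin\omega\ge\sqrt{2st}\,\varphi-\frac{5t\delta^3}{4(1+w)}\ge-g .
$$
As $\Upsilon(Y/|Y|)=(p^2-w/|Y|)E-2\delta tA\le0$, the chord has a point with $X\cdot Y\ge w-D$.

The maximum of $\Upsilon$ on the disc is at least $-g$. It is attained in the direction $(-sp,tq)$, and $(-sp,tq)\cdot Y=-wE\le0$. At $X=(Ap,-Bq)$ we have $\Upsilon\le0$ and $X\cdot Y=0$. So the chord also has a point with $X\cdot Y\le0$, and (i) follows.

\medskip
4. \emph{The second arc.} Here $p,q$ have their original meaning, $0<q\le q_0$, $p\ge\frac{31}{25}$, and
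$$
q'=1,\qquad-p'=\lambda:=\frac{p-1}{1+q},\qquad w'=p-q\lambda=1+\lambda .
$$
Let $D_0=w_0\delta_0^2+a\delta_0/(2w_0^2)$ be the value of $D$ at $-\chi_0$ given by Step 3. Put $g=0$ and $D=\min(\max(D_1,D_2),D_3)$, where
$$
D_1=A^2q(p-1)+AB\,\frac ts\,p(1+q),\qquad D_2=\frac2{11}w,\qquad D_3=\frac{w_0D_0}{w}.
$$
Then (ii) holds. Since $D_3\ge\delta_0^2w\ge\frac3{11}w$, we have $D\ge D_2$. The functions $D_1,D_2$ are increasing, and $w^{-n}(w^nD_3)'=(n-1)D_3w'/w$. Hence $w^{-n}(w^nD)'\ge\frac6{11}w'$ a.e. As $B^2p-A^2q\lambda\le\frac12w'$, we get $-\M\ge\frac1{22}$, which gives (iii).

For (i), we have $X=X^0-l(t,\lambda s)$, where $l>0$ is proportional to $D$. Write $X=(Bx_1,Ax_2)$. Then $x_1\le q$, $x_2\le p$, and
\begin{equation}\label{A4}
D=B^2p(q-x_1)+A^2q(p-x_2),\qquad x_2-1\le\lambda(1+x_1),
\end{equation}
the inequality being a consequence of $sB\ge tA$. The value $D_1$ corresponds to $x_2=1$. There are three cases.

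If $D=D_1$, then $x_2=1$ and $|x_1|\le1$, so $|X|\le1$.

If $D=D_2\ge D_1$, then $x_2\le1$, and $q(p-x_2)\ge q(p-1)\ge D_2$. Thus \eqref{A4} gives $p(q-x_1)\le D_2$, so $x_1\ge0$. It also gives $q(p-x_2)\le2D_2$, so $x_2\ge0$. Again $|X|\le1$.

If $D=D_3\le D_1$, then $x_2\ge1$ and $x_1\ge-1$, and
$$
|X|^2-1=A^2(x_2^2-1)-B^2(1-x_1^2)\le(1+x_1)\big(A^2\lambda(1+p)-B^2(1-x_1)\big).
$$
By \eqref{A4}, $B^2p(1-x_1)\ge D_3+B^2p(1-q)-A^2\lambda q(1+q)$. By \eqref{inside}, $p(1+p)+q(1+q)\le4$. So it suffices to show that
$$
D_3\ge2(1+a)\lambda-\tfrac12(1-a)p(1-q).
$$
Both sides are affine in $a\in[0,1]$. For $a=0$ we have $D_3\ge w_0\delta_0^2>0.24$, while the right hand side is at most $2\lambda-\frac{31}{50}(1-q)$. This is a convex function of $q$, less than $0.19$ at $q=0$ and at $q=q_0$. For $a=1$ we note that $\lambda w$ is increasing, since
$$
(1+q)\frac{(\lambda w)'}{\lambda w}=\frac1q+\frac1p-2\ge\frac{25}{17}+\frac1{\sqrt2}-2>0 .
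$$
As $\lambda=\frac17$ at $q_0$ and $D_0>0.62$, we get $4\lambda w\le\frac47w_0\le w_0D_0$. This completes the proof of Lemma~\ref{lem:field}. \hfill$\Box$

\end{document}
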